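# Axion Decay in a Magnetized Plasma: a Low-Energy Theorem and the Continuation to Real Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the one-loop coupling of an axion to two photons in a constant magnetic field at finite temperature and chemical potential, for arbitrary momenta and polarizations, and continue it away from the Matsubara frequencies. Through second order in the momenta, which is the order of the anomaly, we obtain it in closed form. Only the occupation of the lowest Landau level enters, however many levels are populated, and this remains true for any number of photons. At zero chemical potential the low-energy amplitude is independent of the field strength but differs from the zero-field amplitude. We then show that at any positive temperature the exact amplitude has a dense set of square root singularities, so that the real energy axis is a natural boundary.

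## 1 Introduction

The axion is the pseudo-Goldstone boson of the chiral symmetry with which Peccei and Quinn addressed the strong CP problem [1]. If it couples to a charged fermion, the triangle graph lets it decay into two photons. In a neutron star this graph has to be evaluated in a magnetic field and a plasma at the same time.

Haack and Schmidt [2] used the world-line formalism to calculate the graph in an arbitrary constant field, extending the crossed-field result of [3]. They also gave a formula at Matsubara frequencies, but left its continuation to real energies open. Even without a field, their attempt produced a term absent from the known result [4]. Zaraket [5] later traced the corresponding failure for the two-point function to Weldon's observation on thermal Feynman parameters [6], and found no systematic remedy. Gelis [7] showed that the zero-momentum limit of the thermal triangle depends on how it is taken.

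In a magnetized plasma the axion-photon mixing is known [8], and three-point amplitudes have been calculated with the plasma confined to the lowest Landau level [9]. The closest work is that of Corianò and Torcellini [10]. They write the vertex as a triple Landau sum and evaluate it in two regimes. One is a fast axion in a supercritical field, with the plasma in the lowest level. The other is an axion at rest at $T=0$, with photons along the field. In the soft limit of the second regime they find that the lowest level blocks a fraction $v_F$ of the anomaly, $v_F$ being its Fermi velocity.

In the present paper the field strength, temperature, chemical potential, directions and polarizations are all arbitrary. Section 2 gives the exact continuation. Its ingredients are standard: Gaussian world-line traces [2,11], the forward scattering form of thermal loops [12], and an integral over one cyclotron period, as in plasma theory [13]. Our main results are the low-energy theorem of section 3 and the natural boundary of section 4.

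A homogeneous equilibrium requires that there be no electric field in the rest frame of the plasma. We therefore take a magnetic field along $z$, with $b=eB>0$. We work in Euclidean space, with $\gamma_5=-\gamma_x\gamma_y\gamma_z\gamma_4$, $\Pi=p-eA$ and $[\Pi_x,\Pi_y]=ib$. For a fermion of mass $m>0$ and a coupling $\lambda\phi\bar\psi\gamma_5\psi$, the part of the effective action linear in the axion field is

$$
\Gamma_\phi=-\lambda m\,\mathrm{Tr}\,[\phi\gamma_5K^{-1}],\qquad K=\big(\gamma_\mu(\Pi_\mu-e\tilde A_\mu)\big)^2+m^2 . \tag{1}
$$

We insert $\phi=e^{iqx}$ and $\tilde A=\sum_j\epsilon_je^{ik_jx}$, with all momenta incoming and $k_4=ik^0$. The amplitude $\mathcal M$ is the multilinear term per unit volume. For four-vectors we write

$$
u\cdot v=u_zv_z+u_4v_4,\quad u\wedge v=u_zv_4-u_4v_z,\quad u\times v=u_xv_y-u_yv_x,\quad u_\pm=u_x\pm iu_y .
$$

Thus $k^2=k\cdot k$ is always the *longitudinal* square. From $f_{\mu\nu}=k_\mu\epsilon_\nu-k_\nu\epsilon_\mu$ we form the three-vectors $\vec{\mathcal B}=(f_{yz},f_{zx},f_{xy})$ and $\vec{\mathcal E}=(f_{x4},f_{y4},f_{z4})$.

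Let $\hat a=\Pi_+/\sqrt{2b}$. On the states of chirality $\chi=\pm1$ one has $K=K_0-e\sum_jW_j+e^2\tilde A_\mu\tilde A_\mu$, where

$$
K_0=p^2+m^2+2b\ell,\qquad \ell=\hat a^\dagger\hat a+\tfrac12(1-\sigma_z),
$$

$$
W_j=\{\epsilon_{j\mu}\Pi_\mu,e^{ik_jx}\}+i\vec\sigma\cdot(\vec{\mathcal B}_j+\chi\vec{\mathcal E}_j)\,e^{ik_jx}. \tag{2}
$$

The eigenvalues $l=0,1,\dots$ of $\ell$ are the Landau levels. We put $M_l^2=m^2+2bl$ and $D_l(p)=p^2+M_l^2$.

## 2 The case $\{B\neq0,\ T,\mu\neq0\}$ at complex energies

For two photons the $\tilde A^2$ term drops out of the $\gamma_5$ trace. The three fermion lines carry the longitudinal momenta $p+P_j$, with $P_0=0$, $P_1=k_1$ and $P_2=k_1+k_2=-q$. Let $\int_p=T\sum_\nu\int dp_z/2\pi$, where $p_4=\nu+i\mu$ and $\nu$ runs over the fermionic Matsubara frequencies. Then

$$
\mathcal M=-\frac{\lambda me^2b}{\pi}\sum_{l_0,l_1,l_2}\int_p\frac{\mathcal T_{l_0l_1l_2}}{D_{l_0}(p)\,D_{l_1}(p+P_1)\,D_{l_2}(p+P_2)}+(1\leftrightarrow2). \tag{3}
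$$

Here $(1\leftrightarrow 2)$ exchanges the photons. The numerators are the coefficients of $z_0^{l_0}z_1^{l_1}z_2^{l_2}$ in an elementary function (see appendix A):

$$
\mathcal T=e^{\Phi}\Big[i\mathcal E_1^z\,o_2+i\mathcal E_2^z\,o_1+\frac{\mathcal N}{1-Z}\Big],\qquad Z=z_0z_1z_2 . \tag{4}
$$

In this formula $o_1=\epsilon_1\cdot(2p+k_1)$, $o_2=\epsilon_2\cdot(2p+2k_1+k_2)$, and

$$
\begin{aligned}
2b(1-Z)\Phi={}&q_-k_{2+}(1-z_2)+k_{2-}k_{1+}(1-z_1)+q_-k_{1+}(1-z_1z_2)\\
&+q_+k_{2-}(Z-z_0z_1)+k_{2+}k_{1-}(Z-z_0z_2)+q_+k_{1-}(Z-z_0),
\end{aligned}\tag{5}
$$

$$
\begin{aligned}
\mathcal N={}&i\mathcal E_2^z\big[\epsilon_{1-}z_0(q_++k_{2+}z_2)-\epsilon_{1+}z_1(k_{2-}+q_-z_2)\big]\\
&+i\mathcal E_1^z\big[\epsilon_{2-}z_1(k_{1+}+q_+z_0)-\epsilon_{2+}z_2(q_-+k_{1-}z_0)\big]\\
&-z_1(\mathcal E_2^-\mathcal B_1^++\mathcal B_2^-\mathcal E_1^+)-z_0z_2(\mathcal E_2^+\mathcal B_1^-+\mathcal B_2^+\mathcal E_1^-).
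\end{aligned}\tag{6}
$$

With Schwinger parameters $\alpha_j$ and $z_j=e^{-2b\alpha_j}$, formula (3) becomes a world-line integral of the type found in [2]. For $z_j\to1$ one has $\mathcal N\to-2(\vec{\mathcal E}_1\cdot\vec{\mathcal B}_2+\vec{\mathcal E}_2\cdot\vec{\mathcal B}_1)$. This reproduces the zero-field amplitude of [2], whose low-energy coefficient is

$$
g=\frac{\lambda e^2}{4\pi^2m}.
$$

The vacuum part of (3), meaning its value at $T=\mu=0$, is continued in the usual way. We turn to the remainder $\mathcal M^{\rm med}$. With $n(E)=1/(e^{E/T}+1)$, define

$$
\langle F\rangle_l=\sum_{\eta=\pm}\int\frac{dp_z}{4\pi E}\,n(E-\eta\mu)\,F(\eta p),\qquad p=(p_z,iE),\quad E=\sqrt{p_z^2+M_l^2}. \tag{7}
$$

If the three external Matsubara frequencies are nonzero, all poles in $p_4$ are simple. The residue theorem then gives the medium part, for every real $\mu$, as a sum over the three lines. In each term one propagator $1/D_l$ is removed ("cut"), and $-\langle\cdots\rangle_l$ is applied to the rest.

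The levels of the two uncut lines can be summed with the identity

$$
\frac1{l-a}=-\frac1{2\sin\pi a}\int_0^{2\pi}dt\,e^{ia(t-\pi)}e^{-ilt},\qquad l\in\mathbb Z .
$$

We obtain

$$
\mathcal M^{\rm med}=\frac{\lambda me^2b}{\pi}\sum_{j=0}^{2}\sum_{l=0}^\infty\Big\langle\prod_{i\ne j}\int_0^{2\pi}\frac{dt_i\,e^{ia_i(t_i-\pi)}}{4b\sin\pi a_i}\;\mathcal T^{(j)}_l\Big\rangle_l+(1\leftrightarrow2). \tag{8}
$$

In the $j$-th term the on-shell momentum is $p+P_j$, and $2ba_i=-(p+P_i)^2-m^2$. The function $\mathcal T^{(j)}_l$ is the coefficient of $z_j^l$ in (4) at $z_i=e^{-it_i}$. The singularities at negative integer $a_i$ are removable.

The coefficient $\mathcal T^{(j)}_l$ is explicit. Both (5) and (6) are linear in $z_j$, so $\Phi=\Phi|_{z_j=0}-xZ/(1-Z)$ with $x$ independent of $z_j$. One then uses the Laguerre series $(1-Z)^{-1-\alpha}e^{-xZ/(1-Z)}=\sum_l L_l^{(\alpha)}(x)Z^l$ for $\alpha=0,-1$.

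Two estimates control (8). First, an uncut denominator has the form $(E'-\eta E-k^0)(E'+\eta E+k^0)$, where $\pm k$ is an external momentum. Each factor has modulus at least $|\mathrm{Im}\,k^0|$, and one of them has modulus at least $E'\geq m$. Hence

$$
|D|\ge m\,|\mathrm{Im}\,k^0| . \tag{9}
$$

Second, a plane wave shifts $\Pi$ by a constant, so $(1+\ell)^re^{ikx}(1+\ell)^{-r}$ is bounded for every $r$. Therefore

$$
\sum_{l_i,\ i\neq j}\Big(1+\sum_{i\ne j}l_i\Big)^r|\mathcal T_{l_0l_1l_2}|\ \le\ \text{a polynomial in }l_j,\ |p|\text{ and the external energies}. \tag{10}
$$

These estimates justify taking the residues with a cutoff on the levels and then removing it. The vacuum part converges because its numerator is at most linear in $\Pi$ after the spin trace.

They also show that (8) is holomorphic whenever $k_1^0$, $k_2^0$ and $q^0$ are all non-real, and polynomially bounded away from the real axes. Each of the six resulting regions is a product of two half-planes, in the two energies whose imaginary parts have the same sign. Carlson's theorem, applied to one variable at a time, shows that **(8) is the only polynomially bounded continuation of the Matsubara values**. Its boundary values are the retarded and advanced vertices of the real-time formalism [14].

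## 3 The case $\{B\neq0,\ T,\mu\neq0\}$ at low energies

We keep $m$, $b$, $T\ge0$, $\mu$ and the polarizations fixed, and let all external momenta be $O(\zeta)$ with $\zeta\to0$. Physically, the momenta are small compared with $m$ and with the cyclotron frequencies $b/E$ of the populated states. For some fixed $c>0$ and $r\geq 1$, we require one of the following for $k=k_1,k_2,q$:

* (i) $|\mathrm{Im}\,k^0|\ge c\zeta$ for all three momenta;
* (ii) $|\mathrm{Re}\,k^0|-|k_z|\ge c\zeta$ and $|\mathrm{Im}\,k^0|\ge\zeta^r$ for all three momenta.

Case (ii) covers the decay of a massive axion into photons not parallel to the field, with widths as small as any power of $\zeta$.

In the following formulas $p=(p_z,iE)$ lies on the mass shell of the *lowest* level, $E=\sqrt{p_z^2+m^2}$, so that $p\cdot k=p_zk_z-Ek^0$. We define

$$
N_\pm=n(E-\mu)\pm n(E+\mu),\qquad dN_\pm=\frac{\partial N_\pm}{\partial p_z}\,dp_z,
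$$

$$
h(k)=1+\frac{m^2}{2}\int\frac{dp_z}{E}\,N_+\,\frac{k^2}{(p\cdot k)^2}, \tag{11}
$$

$$
Q_j=(q\times\epsilon_j)(q\wedge k_j)-(q\times k_j)(q\wedge\epsilon_j).
$$

**Low-energy theorem.** *The full amplitude, vacuum and medium together, is*

$$
\boxed{\begin{aligned}
\frac{\mathcal M}{g}={}&\frac{m^2b}{2}\,\mathcal E_1^z\mathcal E_2^z\,q^2\int\frac{dN_-}{(p\cdot k_1)(p\cdot k_2)(p\cdot q)}\\
&+h(q)\,\big(\vec{\mathcal E}_1\cdot\vec{\mathcal B}_2+\vec{\mathcal E}_2\cdot\vec{\mathcal B}_1\big)\\
&-\frac{im^2}{2}\int\frac{dN_+}{p\cdot q}\Big[\frac{\mathcal E_2^zQ_1}{p\cdot k_2}+\frac{\mathcal E_1^zQ_2}{p\cdot k_1}\Big]+O(\zeta^3).
\end{aligned}}\tag{12}
$$

The proof is in appendix B. Each line is gauge invariant.

The first line is $O(\zeta)$, odd in $\mu$ and linear in $b$. In a charged plasma it dominates the anomaly at sufficiently low energy, unless it vanishes for kinematical reasons. Such a charge-odd channel is known in the lowest-level approximation [9,10]. Formula (12) shows that no such approximation is needed.

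The other two lines are $O(\zeta^2)$, even in $\mu$ and **independent of $b$**. The third line describes the drift and tilt of the field lines, and it vanishes for an axion with no transverse momentum.

For an axion at rest and $\mu=0$ only the second line survives, whatever the directions and polarizations of the photons. For general $\mu$ its coefficient is

$$
h=\frac{m^2}{2}\int\frac{dp_z}{E^3}\,(1-N_+). \tag{13}
$$

At $T=0$ and $\mu>m$ this equals $1-v_F$, in agreement with [10].

At $\mu=0$ and $T\gg m$, formula (13) gives $h\to\pi m/4T$. The zero-field on-shell amplitude [4], in the same normalization, is

$$
1-2m^2\int_0^\infty\frac{p\,dp}{E^4}\,n(E)\ln\frac{E+p}{E-p}\ \longrightarrow\ \frac{\pi m}{2T}. \tag{14}
$$

Thus the limits $B\to0$ and $\zeta\to0$ do not commute. At high temperature, **any field whose cyclotron frequencies far exceed the axion mass halves the amplitude**.

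We can also identify the unexplained term in appendix D of [2]. For $k^0/k_z\to0$ and $\mu=0$, formula (B.2) below gives

$$
h\to1-\frac2T\int_0^\infty dp\;n(E)\,[1-n(E)]. \tag{15}
$$

After one partial integration, the thermal correction found in [2] is exactly the second term of (15). Substituting real energies into the world-line formula therefore produced the static limit. The extra term is the difference between (15) and (14), an instance of the non-uniqueness described in [7].

The absence of the higher levels is familiar from the equilibrium axial current [15]. It extends to the whole nonlinear response.

**Extension to any number of photons.** *Consider one axion and $N\ge2$ photons, all with momenta $O(\zeta)$. Assume $|\mathrm{Im}\,k_I^0|\ge c\zeta$ for the total momentum $k_I$ of every nonempty proper subset $I$ of the legs. Then the particles in the levels $l\ge1$ contribute $O(\zeta^3)$ to the amplitude, both level by level and in total.*

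This is proved in appendix C by a different method. For $N=2$ it confirms the cancellation found in appendix B.

## 4 Remarks about the case $\{B\neq0,\ T>0\}$ at real energies

The imaginary parts kept in section 3 cannot simply be set to zero. A transition between the levels $l<l'$ has a threshold at $(k^0)^2-k_z^2=(M_{l'}-M_l)^2$. Individual thresholds are well known from the photon polarization tensor [16]. At $T>0$ all levels are populated and the thresholds are dense. Their contributions might still cancel, but the following statement shows that they do not.

**Natural boundary.** *Fix $m,b,T>0$, $\mu$, $k_{1z}$ and $k_{2z}$, and let*

$$
\mathcal I=\Big(|k_{1z}|,\ \sqrt{k_{1z}^2+4m^2}\Big).
$$

*There is a dense set $S\subset\mathcal I$ with the following property. For almost all transverse momenta and polarizations, and every $\omega\in S$, the limit*

$$
c_\omega(k_2^0)=\lim_{\delta\downarrow0}\ \delta^{1/2}\,\mathcal M(k_1^0=\omega+i\delta,\ k_2^0) \tag{16}
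$$

*is a holomorphic function on $\mathrm{Im}\,k_2^0>0$ that does not vanish identically.*

The proof is in appendix D. The zeros of $c_\omega$ are isolated. Hence $\mathcal M$ is unbounded near every real point $(k_1^0,k_2^0)$ with $k_1^0\in\mathcal I$, and it cannot be continued analytically through any such point. The interval $\mathcal I$ contains the energy of every light-like photon with $0<|k_{1\perp}|<2m$.

This settles the continuation problem of [2] in a magnetic field. The continuation exists and is given by (8), but no representation of it can be continuous up to this part of the real axis. By (9) the boundary value exists as a distribution, so it can be integrated against wave packets. There is no conflict with (12): at low energies the resonant states have $E\gtrsim b/\zeta$, and their occupation is exponentially small.

All our statements concern the irreducible one-loop vertex in a collisionless plasma. We have not included level widths, which would smooth the thresholds. A decay rate would also require the dispersion relations of the photons, as discussed in [10]. Since (8) and (12) hold off shell, they can be evaluated on those dispersion surfaces.

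## A Transverse traces in a constant magnetic field

Put $\kappa=k_+/\sqrt{2b}$, $\bar\kappa=k_-/\sqrt{2b}$ and $A=\kappa\hat a^\dagger-\bar\kappa\hat a$. A transverse plane wave is $e^A$ times an operator that depends only on the guiding centre. The product of the three guiding-centre operators is a number, and the guiding-centre trace gives $b/2\pi$ per unit area.

Order the vertices from left to right as $q,2,1$. Let $z_{ij}$ be the product of the $z$'s standing between vertex $i$ and a vertex $j$ to its right. With $\hat n=\hat a^\dagger\hat a$, Wick's theorem gives

$$
\mathrm{Tr}\big[e^{A_q}z_2^{\hat n}e^{A_2}z_1^{\hat n}e^{A_1}z_0^{\hat n}\big]
=\frac1{1-Z}\exp\Big\{-\sum_{i<j}\frac{\bar\kappa_i\kappa_jz_{ij}+\kappa_i\bar\kappa_jZ/z_{ij}}{1-Z}-\frac{1+Z}{2(1-Z)}\sum_i\kappa_i\bar\kappa_i\Big\}. \tag{A.1}
$$

The three plane waves multiply to one. The guiding-centre factor therefore subtracts from the exponent its value at $z_{ij}=1$, which leaves (5).

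The transverse part of the anticommutator in (2) is generated by $\kappa\to\kappa+\sqrt{2b}\,\epsilon_+$ and $\bar\kappa\to\bar\kappa-\sqrt{2b}\,\epsilon_-$. The term linear in $\epsilon_j$ multiplies (A.1) by a factor $o_j^\perp$. Using $\epsilon_+k_--\epsilon_-k_+=2i\,k\times\epsilon$, we find

$$
\begin{aligned}
(1-Z)o_1^\perp+i(1+Z)\mathcal B_1^z&=\epsilon_{1-}z_0(q_++k_{2+}z_2)-\epsilon_{1+}z_1(k_{2-}+q_-z_2),\\
(1-Z)o_2^\perp+i(1+Z)\mathcal B_2^z&=\epsilon_{2-}z_1(k_{1+}+q_+z_0)-\epsilon_{2+}z_2(q_-+k_{1-}z_0).
\end{aligned}\tag{A.2}
$$

The sum over $\chi$, weighted with $\chi$, gives twice the terms linear in $\vec{\mathcal E}$. Each line carries the spin matrix $\mathrm{diag}(1,z_j)$. The spin trace is then

* $1-Z$ for one insertion of $\sigma_z$;
* $1+Z$ for two insertions of $\sigma_z$;
* $v_{2-}v_{1+}z_1+v_{2+}v_{1-}z_0z_2$ for transverse insertions $\vec\sigma\cdot\vec v_1$ and $\vec\sigma\cdot\vec v_2$.

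Together with (A.2) this gives (3)–(6).

As a check, put $\epsilon_1=k_1$. Then $\mathcal T=i\mathcal E_2^z\,[\,o_1+2b(z_1\partial_{z_1}-z_0\partial_{z_0})\,]\,e^\Phi$. The operator in brackets produces the difference $D_{l_1}-D_{l_0}$, as the Ward identity requires.

## B Derivation of formula (12)

**Existence of the expansion.** An uncut denominator equals $2bd\pm2p\cdot k+k^2$, where $d$ is a difference of levels. In both cases (i) and (ii), $|p\cdot k|\ge c\zeta E$.

Choose a small constant $c'$. For $E<c'/\zeta$, the denominators with $d=0$ can be expanded about $\pm2p\cdot k$ and those with $d\neq0$ about $2bd$. The numerators can be Taylor expanded as well. All remainders are bounded by polynomials in $E$, as in (10). The region $E>c'/\zeta$ contributes less than any power of $\zeta$, by (9) and the decay of $n$.

Thus $\mathcal M^{\rm med}$ has a uniform asymptotic Laurent expansion, with coefficients that are continuous in the momenta. We may compute them for $w\equiv k_1\wedge k_2\neq0$. The vacuum part has an ordinary Taylor expansion under its proper-time integral, and we include it in the integrals below.

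Each cut term has two denominators, so numerators of order $\zeta^5$ are negligible. Since $\Phi=O(\zeta^2)$, we may replace $e^\Phi$ by $1+\Phi$.

**Scalar integrals.** Let $I_l=\int_p1/D_l(p)$, of which only differences occur, and let $J_l(k)=\int_p1/[D_l(p)D_l(p+k)]$. Adding the two cuts and the vacuum value gives

$$
J(k)\equiv J_0(k)=\frac{h(k)}{4\pi m^2}+O(\zeta^2). \tag{B.1}
$$

On the lowest shell put $p=m(\sinh\theta,i\cosh\theta)$, and define

$$
u_k=2p\cdot k,\qquad \rho_k=\frac{p\wedge k}{p\cdot k}=-i\partial_\theta\ln u_k .
$$

Then $k^2=-u_k^2(1+\rho_k^2)/4m^2$ and $\partial_\theta\rho_k=-i(1+\rho_k^2)$. Moreover $u_ku_{k'}(\rho_k-\rho_{k'})=4m^2\,k\wedge k'$. A partial integration gives

$$
h(k)=1+\frac i2\int\rho_k\,dN_+,\qquad
\frac{h(k_2)-h(q)}{w}=\frac{im^2}{2}\int\frac{dN_+}{(p\cdot k_2)(p\cdot q)}. \tag{B.2}
$$

Now consider a triangle in which the two lines next to the leg $k$ have level $l$ and the third has level $l+d$, with $d\ne0$. The $1/\zeta$ terms of the two cuts of level $l$ cancel. The next order, together with the third cut, is

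$$
t_k(l,l+d)=\frac{J_l(k)}{2bd}-\frac{I_l-I_{l+d}}{(2bd)^2}+O(\zeta). \tag{B.3}
$$

Such a triangle is still $O(1)$ with a numerator $o_j$. A triangle with three different levels is also $O(1)$.

Let $C_{12}$ be the scalar triangle with three equal levels, in the ordering of (3). Put $U=u_1u_2u_q$, where $u_j=u_{k_j}$. Its three cuts add up to

$$
\frac1{(u_1+k_1^2)(q^2-u_q)}+\frac1{(k_1^2-u_1)(u_2+k_2^2)}+\frac1{(u_q+q^2)(k_2^2-u_2)} .
$$

The order $\zeta^{-2}$ vanishes because $u_1+u_2+u_q=0$. The order $\zeta^{-1}$ is

$$
-\frac1U\sum_{\rm cyclic}\frac{k_1^2(u_q-u_2)}{u_1}=-\frac{2w}{U}(\rho_1+\rho_2+\rho_q)=-2iw\,\partial_\theta\frac1U .
$$

A shift of the loop momentum shows that $C_{21}$ is $C_{12}$ with all external momenta reversed. Hence $C_{12}+C_{21}=O(1)$, and

$$
C_{12}-C_{21}=-\frac{iw}{8\pi}\int\frac{dN_-}{(p\cdot k_1)(p\cdot k_2)(p\cdot q)}+O(\zeta). \tag{B.4}
$$

The same statements hold on any level, with $m$ replaced by $M_l$.

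**The term $\mathcal N$.** Every triangle is at most $O(1/\zeta)$ and $\mathcal N=O(\zeta^2)$, so $\Phi\mathcal N$ is negligible.

Each monomial of $\mathcal N/(1-Z)$ is $Z^l$ times one or two of the $z_j$. It gives $t_k(l,l+1)$ or $t_k(l+1,l)$, where $k$ is the leg between the two lines of equal level. After adding the exchanged ordering, one reads off from (6) that these two triangles have the *same* coefficient $c_k$:

$$
c_{k_1}=2\mathcal E_1^z\,q\times\epsilon_2,\qquad c_{k_2}=2\mathcal E_2^z\,q\times\epsilon_1,
$$

$$
c_q=-2(\vec{\mathcal E}_1\cdot\vec{\mathcal B}_2+\vec{\mathcal E}_2\cdot\vec{\mathcal B}_1)-c_{k_1}-c_{k_2}.
$$

By (B.3) the sum over levels telescopes:

$$
\sum_{l\ge0}\big[t_k(l,l+1)+t_k(l+1,l)\big]=\sum_{l\ge0}\frac{J_l(k)-J_{l+1}(k)}{2b}+O(\zeta)=\frac{J(k)}{2b}+O(\zeta). \tag{B.5}
$$

**The terms $o_j$.** Let $Y_{12}$ be the equal-level triangle with numerator $\mathcal E_1^zo_2+\mathcal E_2^zo_1$. Decompose the longitudinal polarizations as $w\epsilon=(\epsilon\wedge k_2)k_1+(k_1\wedge\epsilon)k_2$, and cancel denominators. This gives the exact relation

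$$
\begin{aligned}
wY_{12}={}&\mathcal E_1^z\mathcal E_2^z\big[J(k_1)+J(k_2)-2J(q)-q^2C_{12}\big]\\
&+\mathcal E_2^z(\epsilon_1\wedge k_2)\big[J(q)-J(k_2)\big]+\mathcal E_1^z(\epsilon_2\wedge k_1)\big[J(q)-J(k_1)\big].
\end{aligned}\tag{B.6}
$$

Apart from $C_{12}$, the right side is symmetric in the photons, while $w$ is antisymmetric. Therefore

$$
Y_{12}+Y_{21}=-\mathcal E_1^z\mathcal E_2^z\,q^2\,\frac{C_{12}-C_{21}}{w}=O(\zeta). \tag{B.7}
$$

The difference $Y_{12}-Y_{21}$ is $O(1)$. Up to $O(\zeta^2)$ it equals $2/w$ times the $J$ terms of (B.6). Again the same holds on every level.

The term $1$ in $1+\Phi$ contains only the lowest level. The monomials of $\Phi$ with unequal levels contribute $O(\zeta^3)$. The part of $\Phi$ with equal levels is

$$
-\frac{i\,k_1\times k_2}{2b}+\frac{k_{1x}k_{2x}+k_{1y}k_{2y}-q_+q_-}{2b}\,\frac{1+Z}{1-Z}.
$$

Its second term is symmetric in the photons, so it contributes $O(\zeta^3)$ by (B.7). Its first term does not depend on $Z$ and again contains only the lowest level.

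**Result.** Collecting the terms, we have

$$
\mathcal M=-\frac{\lambda me^2}{2\pi}\Big\{2ib(Y_{12}+Y_{21})+(k_1\times k_2)(Y_{12}-Y_{21})+\sum_{k=k_1,k_2,q}c_kJ(k)\Big\}+O(\zeta^3).
$$

By (B.4) and (B.7), the first term is the first line of (12). The part of $c_q$ containing $\vec{\mathcal E}\cdot\vec{\mathcal B}$ gives the second line.

In the remainder, the coefficient of $2\mathcal E_2^z[J(k_2)-J(q)]$ is

$$
q\times\epsilon_1-\frac{(k_1\times k_2)(q\wedge\epsilon_1)}{w}=\frac{Q_1}{w},
$$

because $w=q\wedge k_1$ and $k_1\times k_2=q\times k_1$. The term with the photons exchanged is analogous. Formulas (B.1) and (B.2) now give the third line.

## C Cancellation of the higher levels for any number of photons

Formula (1) is the term linear in $\phi$ of $-\lambda m\,\mathrm{Tr}\ln(K+\phi\gamma_5)$. Cutting the loop shows that level $l$ contributes a constant times $\langle\sum_{\chi,s}\chi\,\mathcal A_{\chi s}\rangle_l$. Here $\mathcal A_{\chi s}$ is the forward amplitude, for the operator $K+\phi$, of the on-shell state with chirality $\chi$ and $\sigma_z=s$. For $l\ge1$ both values $s=\pm1$ occur.

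Give each leg a coefficient whose square is zero. Every expression is then a finite sum over subsets $I$ of the legs. To find $\mathcal A_{\chi s}$, start from the on-shell state and solve $(K+\phi)\psi=0$ for all proper subsets. Then project the remaining component of $(K+\phi)\psi$ on the initial state.

This prescription is invariant under conjugation of $K+\phi$ by any operator of the form one plus terms containing legs. All estimates below have constants polynomial in $E$, so they can be averaged and summed over $l$.

**Step 1: removal of the transverse potential.** Conjugate with $e^G$, where

$$
G=\frac{e}{2ib}\big(\{\tilde A_x,\Pi_y\}-\{\tilde A_y,\Pi_x\}\big).
$$

This is a first-order differential operator with $[\Pi_i,G]=e\tilde A_i+O(\zeta)$ for $i=x,y$. Conjugation maps functions to functions, and it maps

$$
\Pi_i-e\tilde A_i\ \longrightarrow\ \Pi_i+\tfrac12\{\Lambda_{ij},\Pi_j\}+C_i,
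$$

with slowly varying functions $\Lambda_{ij},C_i=O(\zeta)$.

The spin term is $-b\sigma_z-\vec\sigma\cdot(\vec\beta+\chi\vec\varepsilon)$. Here $\vec\beta$ and $\vec\varepsilon$ are the transformed magnetic and electric fields of the photons, multiplied by $e$, and both are $O(\zeta)$. The commutator of the two transverse momenta equals $i(b+\beta_z)$. It follows that $b\,\mathrm{tr}\Lambda=\beta_z+O(\zeta^2)$.

Now expand all functions about the guiding centre. At order $\zeta^0$ the perturbation contains neither oscillator nor spin operators. At order $\zeta$, the terms that preserve $\ell$ and depend on these operators are

$$
(2\hat n+1)\beta_z-\sigma_z(\beta_z+\chi\varepsilon_z)=2\ell\beta_z-\chi\sigma_z\varepsilon_z . \tag{C.1}
$$

**Step 2: decoupling of the levels.** The terms that change $\ell$ are $O(\zeta)$. We remove them by successive Schrieffer–Wolff conjugations [17], whose denominators are nonzero multiples of $2b$. We stop at order $\zeta^{N+3}$. The remainder contributes $O(\zeta^3)$, by (9), because there are at most $N$ uncut propagators.

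On level $l$ we are left with a $2\times2$ matrix $H_{ss'}$. Its off-diagonal entries are $O(\zeta^2)$.

At order $\zeta^2$, the only new $\chi$-odd term on the diagonal comes from two transverse spin flips. The intermediate level is $l+s$, so this term is the $\chi$-odd part of $-s\,v_+v_-/2b$, with $\vec v=\vec\beta+\chi\vec\varepsilon$. Together with (C.1) this gives

$$
H_{ss}=H^{(0)}+H^{(2)}_s+\chi s\,V+O(\zeta^3). \tag{C.2}
$$

Here $H^{(0)}$ and $V=O(\zeta)$ are independent of $s$ and $\chi$, while $H^{(2)}_s=O(\zeta^2)$ is independent of $\chi$.

**Step 3: absence of enhancement.** We must show that the small denominators do not spoil this counting. The cancellation is of the kind known for symmetrized fermion loops [18], and we prove it directly.

Represent one guiding-centre coordinate by multiplication. Plane waves in the other then act as shifts of size $O(\zeta)$. For the operator $H_{ss}$ alone, make the ansatz $\psi=e^{ip\cdot x+\Sigma}$, where $\Sigma$ is a sum of plane waves with coefficients $\Sigma_I$.

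Only derivatives and differences of $\Sigma$ enter the equation, and each carries a factor $\zeta$. The component $I$ of the equation therefore reads

$$
(2p\cdot k_I+k_I^2)\,\Sigma_I=F_I .
$$

Here $F_I$ is a polynomial in the coefficients of $H_{ss}$ and in the $\zeta\Sigma_J$ with $J\subsetneq I$, and its own coefficients stay bounded as $\zeta\to0$. By (9), $|2p\cdot k_I+k_I^2|\ge mc\zeta$. Induction shows that all $\zeta\Sigma_I$, and the forward amplitude itself, are polynomials in the coefficients of $H_{ss}$ with bounded coefficients.

To include the off-diagonal entries, write the other spin component as $u\psi$. Subtract $u$ times the first equation from the second. Since $H_{++}-H_{--}=O(\zeta)$, the result has the form

$$
(2p\cdot k_I+k_I^2)\,u_I=O(\zeta^2)+\sum_{J\subsetneq I}O(\zeta)\,u_J .
$$

Thus $u=O(\zeta)$. It changes the first equation, and hence the amplitude, by $O(\zeta^3)$.

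By (C.2), the $\chi$-odd part of $\mathcal A_{\chi s}$ is therefore $\chi s$ times a quantity independent of $s$, up to $O(\zeta^3)$. For $l\ge1$ it cancels in the sum over $s$.

## D Derivation of formula (16)

For $\omega\in\mathcal I$ the photon is below the pair threshold, and the vacuum part stays regular as $\delta\to0$. We write (3) as

$$
\mathcal M=\sum_{l,l'}\int_p\frac{F_{ll'}(p)}{D_l(p)\,D_{l'}(p+k_1)},
$$

where $F_{ll'}$ contains the third propagator and both orderings. The cut of the third propagator is regular. In the other two cuts, $F_{ll'}$ is controlled by (9) and (10), because $\mathrm{Im}\,k_2^0$ and $\mathrm{Im}\,q^0$ stay away from zero.

**Interchange of limit and sum.** Let $\Delta=(\omega^2-k_{1z}^2)^{1/2}$, and parametrize the cut line by its rapidity $\theta$, so that $dp_z/E=d\theta$. At $\delta=0$ the singular denominator has the form

$$
D^{(0)}=\text{const}\pm2M\Delta\cosh(\theta-\theta_0),\qquad M\ge m .
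$$

Its second derivative has a fixed sign and modulus at least $2m\Delta$. The set on which $|D^{(0)}|<y$ therefore has measure at most $Cy^{1/2}$, with $C$ independent of the levels.

The factorization used for (9) gives $|D|\ge\max(|D^{(0)}|,m\delta)$. Hence $\int d\theta/|D|\le C'\delta^{-1/2}$. By (10), the suprema over $\theta$ of $n|F_{ll'}|$ are summable in $l$ and $l'$. Dominated convergence allows us to take the limit (16) term by term.

A term is only $O(\ln\delta)$ unless $D^{(0)}$ has a double zero. For $0<\Delta<2m$, a double zero requires $\Delta=|M_{l'}-M_l|$.

**Simple thresholds are dense.** Call a threshold $\Delta=M_{l'}-M_l>0$ *simple* if it arises from only one pair $l<l'$. Put $d=l'-l$ and $\tau=m^2/2b$. From $M_l=bd/\Delta-\Delta/2$ we get

$$
2(\tau+l)=\frac{bd^2}{\Delta^2}-d+\frac{\Delta^2}{4b}.
$$

Two pairs with the same $\Delta$ must have different $d$. Subtracting their equations shows that $\Delta^2/b$ is rational, and then so is $\tau$.

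Suppose that neither $(l,l')$ nor $(l,l'+1)$ is simple. Since

$$
\frac{\Delta^2}{2b}=2\tau+l+l'-2\sqrt{(\tau+l)(\tau+l')},
$$

both $(\tau+l)(\tau+l')$ and $(\tau+l)(\tau+l'+1)$ are rational squares. So is $(\tau+l')(\tau+l'+1)$. Write $\tau=\tau_1/\tau_2$ with positive integers, and let $X=\tau_1+\tau_2l'$. Then $(2X+\tau_2)^2-\tau_2^2$ is a perfect square, which is impossible for large $X$.

For large $l$, at least one of any two consecutive thresholds is therefore simple. At fixed $l$, the values $M_{l'}-M_l$ run from $0$ to $\infty$ in steps smaller than $b/M_l$, which tends to zero. The simple thresholds are thus dense. We let $S$ be the corresponding set of energies in $\mathcal I$.

**The coefficient.** At a simple threshold the on-shell momenta are $p=M_lk_1/\Delta$ and $p'=p+k_1$, with energies $E$ and $E+\omega$. Near the double zero, the two cuts have the denominators

$$
-M_l\Delta(\theta-\theta_0)^2-2i\delta(E+\omega)\qquad\text{and}\qquad M_{l'}\Delta(\theta-\theta_0)^2+2i\delta E .
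$$

The integrals of their inverses are $\mp\pi(2i\delta\omega M_lM_{l'})^{-1/2}$. Adding the antiparticles, we find

$$
c_\omega=\frac{\nu_+F_{ll'}(p)+\nu_-F_{l'l}(-p')}{4\sqrt{2i\omega M_lM_{l'}}},\qquad \nu_\pm=n(E\mp\mu)-n(E+\omega\mp\mu)>0 . \tag{D.1}
$$

This expression is holomorphic in $k_2^0$ and linear in each polarization. It is real analytic in the transverse momenta, because oscillator eigenstates are entire vectors for the displacement operators. It remains to find one configuration in which it is nonzero.

Take $k_{2\perp}=0$, $\epsilon_2=e_z$, $k_{1\perp}=(k,0)$ and $\epsilon_1=e_y$, and let $x=k^2/2b$. For both orderings, (4) reduces to

$$
\mathcal T=-k\,\mathcal E_2^z\,\frac{z+z'}{1-zz'}\exp\Big\{-x\frac{(1-z)(1-z')}{1-zz'}\Big\}\equiv-k\,\mathcal E_2^z\sum_{l,l'}R_{ll'}\,z^lz'^{\,l'} .
$$

Here $z$ and $z'$ are the products of the line variables before and after photon 1. The coefficients $R_{ll'}$ are symmetric in $l$ and $l'$. For $d\ge1$,

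$$
R_{l,l+d}=\binom{l+d-1}{l}\frac{x^{d-1}}{(d-1)!}+O(x^d),
$$

which is nonzero for small $x>0$. The two functions $F$ in (D.1) are then equal, and proportional to

$$
k\,\mathcal E_2^z\,R_{ll'}\Big[\frac1{k_2^2+2p'\cdot k_2}+\frac1{k_2^2-2p\cdot k_2}\Big].
$$

The bracket has the numerator $-2k_2\cdot q$, and $\mathcal E_2^z=-ik_2^0$. Neither vanishes identically. Since $\nu_++\nu_->0$, it follows that $c_\omega\not\equiv0$ in this configuration.

By analyticity, $c_\omega$ can vanish identically in $k_2^0$ only for a null set of transverse momenta and polarizations. The set $S$ is countable, so the union of these null sets is again a null set. This completes the proof.
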